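\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\tG}{\widetilde G}
\newcommand{\dr}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

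\begin{document}

\title[Many quadrics and the square root barrier]{Simultaneous additive equations:\\ Many quadrics and the square root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the bounds of Brandes and Parsell for the number of variables needed to solve highly non-singular systems of additive equations of repeated and differing degrees. For a system of total degree $K$ and largest degree $k$, we obtain the Hardy--Littlewood asymptotic formula in $2K+1$ variables whenever the quadratic equations outnumber those of each higher degree by a factor $8k(k+1)$. This attains the square root barrier with no restriction on which other degrees occur. We also prove the main conjecture for the associated mean values.
\end{abstract}

\maketitle

\section{Introduction}

Let $d_1,\dots,d_r$ be natural numbers and let $c_{ij}$ be integers. This paper concerns the solutions in positive integers of the system
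\begin{equation}\label{sys}
 \sum_{j=1}^s c_{ij}x_j^{d_i}=0\qquad(1\le i\le r).
\end{equation}
Put $k=\max d_i$ and $K=d_1+\dots+d_r$. Square root cancellation in the associated exponential sums would allow the circle method to count these solutions as soon as $s\ge 2K+1$. The usual approach splits \eqref{sys} into subsystems having no repeated degree, and each subsystem that misses the square root barrier then passes its loss on to the whole system. A single equation of degree $k$ costs about $k^2$ variables in the asymptotic formula, rather than $2k$. We show that this loss can be recovered from the quadratic equations in the system, and recovered in full if there are enough of them.

Let $r_l$ be the number of equations of degree $l$, and let $C_l$ be their $r_l\times s$ coefficient matrix. The system is \emph{highly non-singular} if, for every $l$, all $r_l\times r_l$ minors of $C_l$ are non-zero. Consider the highly non-singular systems that have a non-singular positive real solution and a non-singular $p$-adic solution for each prime $p$. Following Brandes and Parsell \cite{BP}, we write $G^*(\bd)$ for the least $s$ such that each of these systems is soluble in positive integers. We write $\tG^*(\bd)$ for the least $s$ such that each has $(C+o(1))P^{s-K}$ integral solutions in $[1,P]^s$, with a constant $C>0$ depending on the system.

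We arrange the degrees in \emph{layers}. With $M=\max_l r_l$, put
\[
 \bk_i=\{l:r_l\ge i\},\qquad K_i=\sum_{l\in\bk_i}l\qquad(1\le i\le M),
\]
so that $K_1+\dots+K_M=K$. For a set of degrees $\bk$, consider the estimate
\begin{equation}\label{layermv}
 \int_{[0,1)^{|\bk|}}\Bigl|\sum_{x\in\cA}e\Bigl(\sum_{l\in\bk}\gamma_lx^l\Bigr)\Bigr|^{2w}\dr\bga
 \ll P^{2w-\sum_{l\in\bk}l+\ep}.
\end{equation}
Let $v_0(\bk)$ be the least natural number $w$ for which this holds with $\cA=[1,P]\cap\Z$. Let $u_0(\bk)$ be the least $w$ for which it holds, for some $\eta>0$, when $\cA$ is the set $\cA(P,P^\eta)$ of integers in $[1,P]$ with no prime factor above $P^\eta$. The diagonal solutions show that $v_0(\bk_i)\ge u_0(\bk_i)\ge K_i$, and it is classical that equality holds when $\bk_i\subseteq\{1,2\}$. In this notation, and apart from the factor $P^\ep$ that we allow in defining $u_0$, the main result of \cite[Theorem 1.1]{BP} reads
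\begin{equation}\label{BPbound}
\begin{aligned}
 G^*(\bd)&\le 2\sum_{i=1}^M\max\{u_0(\bk_i),\tfrac12k(1+|\bk_i|)\}+M,\\
 \tG^*(\bd)&\le 2\sum_{i=1}^M\max\{v_0(\bk_i),\tfrac12k(1+|\bk_i|)\}+1.
\end{aligned}
\end{equation}

The estimates available for a single layer have since improved. The main conjecture in Vinogradov's mean value theorem, proved by Bourgain, Demeter and Guth \cite{BDG} and by Wooley \cite{W19}, gives $v_0(1,\dots,k)=\frac12k(k+1)$, and hence
\begin{equation}\label{vmvt}
 v_0(\bk)\le\tfrac12k(k+1)\qquad(\bk\subseteq\{1,\dots,k\}).
\end{equation}
Wooley \cite{W26} has recently obtained the optimal value of $v_0(2,\dots,k)$ as well. For a single degree, Chow and Dietmann \cite{CD} and Davidson \cite{Dav} have shown that $O(k)$ variables suffice for the existence of solutions in Waring's problem. The asymptotic formula still requires about $k^2$ variables per equation; see \cite{RY}. There are also results that exploit the interaction between layers. Br\"udern and Wooley \cite{BrW} proved the Hasse principle for $r$ cubic equations in $6r+1$ variables, and Brandes \cite{Bra} adapted their method to cubic and quadratic equations. Closest to the present work is that of Brandes and Wooley \cite[Theorem 1.1]{BW}, who obtained $\tG^*(\bd)\le 2K+1$ for $v$ cubic and $u\ge3v$ quadratic equations. Their results in higher degree require every degree from $2$ to $k$ to be present.

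Our main theorem involves the number
\[
 N=\max\{0,\ r_2-\max_{l\ne2}r_l\}
\]
of layers equal to $\{2\}$. Let $w_i\ge K_i$ $(1\le i\le M)$ be integers, with $w_i=K_i$ whenever $\bk_i\subseteq\{1,2\}$, and put
\[
 \Delta=\sum_{i=1}^M(w_i-K_i),\qquad \Lambda=\sum_{i:\,w_i>K_i}(K_i-2).
\]
If $\Delta=0$ we put $E=0$. Otherwise $\Lambda\ge1$, and we define
\begin{equation}\label{Edef}
 \varpi=2\Bigl\lceil\frac{\Delta}{2\Lambda}\Bigr\rceil+1,\qquad
 E=\Delta\max\Bigl\{0,\ 1-\frac{\lfloor N/\varpi\rfloor}{\Lambda}\Bigr\}.
\end{equation}

\begin{theorem}\label{mainthm}
With the above notation, one has the following bounds.
\begin{enumerate}[(A)]
\item If $w_i\ge u_0(\bk_i)$ for all $i$, then $G^*(\bd)\le 2K+\lfloor2E\rfloor+1$.
\item If $w_i\ge v_0(\bk_i)$ for all $i$, then $\tG^*(\bd)\le 2K+\lfloor2E\rfloor+1$.
\end{enumerate}
In either case the bound equals $2K+1$ whenever $N\ge\Delta+3\Lambda$.
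\end{theorem}

The last assertion holds because $\varpi\Lambda<\Delta+3\Lambda$. The proof applies to every $s>2K+2E$, and in case (B) it saves a power of $P$ in the error term. Since $E\le\Delta$, our bounds never exceed $2(w_1+\dots+w_M)+1$. Thus the second entries in the maxima in \eqref{BPbound} can always be deleted, as was anticipated for certain systems in \cite[\S1]{BW}, and the term $M$ can be replaced by $1$. The main point, however, is the passage from $\Delta$ to $E$, which goes below anything obtainable by adding up the costs of the layers. We illustrate this for two degrees.

\begin{corollary}\label{twocor}
Suppose that the system consists of $u$ quadratic equations and $v$ equations of degree $k\ge3$, where $u\ge v\ge1$. Then
\begin{alignat*}{2}
 \tG^*(\bd)&\le 4u+2kv+1\qquad&&\text{when }u\ge\tfrac12(k+2)^2v,\\
 G^*(\bd)&\le 4u+2kv+1&&\text{when }u\ge(2+o(1))vk\log k,
\end{alignat*}
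where $o(1)$ refers to $k\to\infty$. Moreover, for all $u\ge v$ one has
\[
 \tG^*(\bd)\le\max\{4u,\ 2u+k^2v\}+O(kv),
\]
with an absolute implied constant.
\end{corollary}

Here $N=u-v$ and $\Lambda=kv$. By \eqref{vmvt} we may take $\Delta=\frac12(k^2-k-4)v$. Then $\varpi\le\frac12(k+4)$, and the first bound follows. The second uses Wooley's estimate $u_0(k,2)\le(2+o(1))k\log k$ from \cite{W97}, as recorded in \cite[\S1]{BP}. For the third, note that when $N\le\varpi\Lambda$, the definition \eqref{Edef} gives $E\le\Delta-N+3\Lambda+\Delta/\Lambda$. By comparison, adding up the known costs of the layers gives $4u+k^2v+O(kv)$. For $k\ge4$ we know of no earlier result that attains $4u+2kv+1$ for any $u\ge v\ge1$.

With a little more work we can admit any number of linear equations, and so reach the square root barrier under a single simple hypothesis.

\begin{theorem}\label{barrier}
Let $R=\max_{l\ge3}r_l$, and suppose that
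\[
 r_2\ge 8k(k+1)R\qquad\text{or}\qquad r_2\ge r_1+\tfrac32k(k+1)R.
\]
Then $\tG^*(\bd)\le 2K+1$. Furthermore, when $s\ge M$ and \eqref{sys} is highly non-singular, the system
\begin{equation}\label{paired}
 \sum_{j=1}^sc_{ij}(x_j^{d_i}-y_j^{d_i})=0\qquad(1\le i\le r)
\end{equation}
has $O(P^{s+\ep}+P^{2s-K+\ep})$ integral solutions with $1\le x_j,y_j\le P$.
\end{theorem}

Up to the factor $P^\ep$ in its second term, the last estimate is the main conjecture formulated in \cite[\S1]{BW}. One would like to have $\tG^*(\bd)\le2K+1$ for every $\bd$. We do not prove this; it would include the asymptotic formula for one equation of degree $k$ in $2k+1$ variables. Indeed, if the constant $\frac12$ in the first bound of Corollary~\ref{twocor} were replaced by a number below $\frac14$, then for large $k$ the whole system would be handled with fewer variables than are now needed for its equations of degree $k$ alone.

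The proof sorts the frequencies according to the size of the exponential sums. The measure of the set on which a quadratic sum is large admits no improvement beyond Hua's lemma, but this set has small additive energy. A few spare columns of $C_2$ convert the small energy into a saving, which pays for the other layers. The triangular reduction that we use is that of \cite[Theorem 2.1]{BP}, and the idea of gaining from the interaction between layers comes from \cite{BrW,BW}. Our energy estimate, Lemma~\ref{energy}, is an analogue of the spectral bounds for higher energies of subsets of varieties over finite fields; see for example \cite{HP}.

The mean value estimate is proved in Section 2. Sections 3 and 4 treat the minor and major arcs and complete the proof of Theorem~\ref{mainthm}. Section 5 deals with linear equations and contains the proof of Theorem~\ref{barrier}.

\section{The mean value estimate}

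Throughout, $P$ is a large real number and \eqref{sys} is highly non-singular. Statements involving $\ep$ are asserted for every $\ep>0$, and implied constants may depend on $\ep$, on $\eta$ and on the system. We write $\T=\mathbb R/\Z$, and $\widehat G(\bh)$ for the Fourier coefficients of a function $G$ on $\T^d$.

Let $\omega$ be a non-negative function on $[1,P]\cap\Z$ with
\begin{equation}\label{omega}
 \sum_x\omega(x)=1\qquad\text{and}\qquad\omega(x)\ll P^{\ep-1}.
\end{equation}
In case (A) we also suppose that $\omega$ is supported on $\cA(P,P^\eta)$, with $\eta$ so small that \eqref{layermv} is valid for each pair $(\bk_i,w_i)$. Put
\[
 f(\bga)=\sum_x\omega(x)e\Bigl(\sum_{l\in\bk_1}\gamma_lx^l\Bigr).
\]
We write $\bal\in\T^r$ as $(\bal_l)_{l\in\bk_1}$ with $\bal_l\in\T^{r_l}$. If $\bc_{j,l}$ is the $j$th column of $C_l$, we set $\gamma_{j,l}=\bc_{j,l}\cdot\bal_l$ and $\bga_j=(\gamma_{j,l})_{l\in\bk_1}$.

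Orthogonality and the triangle inequality show that, uniformly in the coordinates over which we do not integrate, one has
\begin{equation}\label{mv1}
 \int_{\T^{|\bk_i|}}|f(\bga)|^{2w_i}\prod_{l\in\bk_i}\mathrm d\gamma_l\ll P^{\ep-K_i}\qquad(1\le i\le M).
\end{equation}
In the same way, the divisor bound gives
\begin{equation}\label{mv2}
 \int_\T|f(\bga)|^4\dr\gamma_l\ll P^{\ep-2}\qquad(l\in\bk_1,\ l\ge2).
\end{equation}

\begin{theorem}\label{mvt}
Suppose that $0<\theta\le2$ and $\theta s\ge2K+2E$. Then
\begin{equation}\label{mvbound}
 \int_{\T^r}\prod_{j=1}^s|f(\bga_j)|^\theta\dr\bal\ll P^{\ep-K}.
\end{equation}
\end{theorem}

We need two lemmas. The first bounds the energy of a function by means of a majorant whose non-zero Fourier coefficients are small.

\begin{lemma}\label{energy}
Let $G$ be a measurable function and $H$ a trigonometric polynomial on $\T^d$, with $0\le G\le H$. Suppose that $\widehat H(\mathbf 0)\le a$, and that $|\widehat H(\bh)|\le b$ for $\bh\ne\mathbf 0$. Then for every odd integer $\varpi\ge3$ one has
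\[
 \sum_{\bh\in\Z^d}|\widehat G(\bh)|^{\varpi+1}\le 2a\|G\|_1^{\varpi}+(2b)^{\varpi-1}\|G\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $\Sigma_p=\sum_\bh|\widehat G(\bh)|^p$, which is finite for $p\ge2$. Let $\Gamma$ be the convolution of $\frac12(\varpi+1)$ copies of $G(\xi)$ and $\frac12(\varpi-1)$ copies of $G(-\xi)$. Then $\Gamma\ge0$ and $\widehat\Gamma=\widehat G|\widehat G|^{\varpi-1}$, so that Parseval's identity gives
\[
 \Sigma_{\varpi+1}=\int_{\T^d}G\Gamma\le\int_{\T^d}H\Gamma\le a\|G\|_1^\varpi+b\Sigma_\varpi.
\]
If the first term on the right is the larger, we are done. Otherwise, H\"older's inequality yields
\[
 \Sigma_{\varpi+1}\le 2b\,\Sigma_2^{1/(\varpi-1)}\Sigma_{\varpi+1}^{(\varpi-2)/(\varpi-1)},
\]
and hence $\Sigma_{\varpi+1}\le(2b)^{\varpi-1}\Sigma_2=(2b)^{\varpi-1}\|G\|_2^2$.
\end{proof}

\begin{lemma}\label{young}
For $j$ in a finite set $\cJ$, let $G_j$ be a bounded non-negative measurable function on $\T^d$, and let $L_j:\T^n\to\T^d$ be a continuous surjective homomorphism. Let $\cL$ be the set of tuples $(\bh_j)_{j\in\cJ}$, with $\bh_j\in\Z^d$, for which $\sum_j\bh_j\cdot L_j$ vanishes identically. Then for any partition of $\cJ$ into sets $\cJ_1,\dots,\cJ_p$, one has
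\[
 \int_{\T^n}\prod_{j\in\cJ}G_j(L_j\bbe)\dr\bbe\le\prod_{m=1}^p\Bigl(\sum_{\cL}\prod_{j\in\cJ_m}|\widehat G_j(\bh_j)|^p\Bigr)^{1/p}.
\]
\end{lemma}

\begin{proof}
When the $G_j$ are trigonometric polynomials, the integral equals $\sum_\cL\prod_j\widehat G_j(\bh_j)$, and we apply H\"older's inequality. In general we replace each $G_j$ by its Fej\'er means. These are uniformly bounded, converge to $G_j$ in $L^1$, and have Fourier coefficients no larger in modulus than those of $G_j$. As $L_j$ preserves Haar measure, we may pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{mvt}$]
We begin with a dyadic decomposition. For $1\le Y\le P$, put $Z=P/Y$ and
\[
 F(\bga)=Y\max\{|f(\bga)|^2,P^{-1}\},\qquad
 G(\bga)=\begin{cases}F(\bga)&\text{if }F(\bga)\ge1,\\0&\text{otherwise.}\end{cases}
\]
Let $n$ be any integer with $M\le n\le s$. Given $\bal$, let $\cJ$ consist of $n$ indices $j$ for which $|f(\bga_j)|$ is largest. Since $|f|\le1$, we can choose $Y\in[1,P]$, with $Z$ a power of $2$, in such a way that $1\le\min_{j\in\cJ}F(\bga_j)\le2$. Then
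\[
 |f(\bga_j)|^\theta\le Y^{-\theta/2}G(\bga_j)\quad(j\in\cJ),\qquad
 |f(\bga_j)|^\theta\le2Y^{-\theta/2}\quad(j\notin\cJ).
\]
It follows that for some $Y$, and after relabelling the variables, one has
\begin{equation}\label{dyadic}
 \int_{\T^r}\prod_{j=1}^s|f(\bga_j)|^\theta\dr\bal\ll(\log P)Y^{-\theta s/2}I_n,
 \qquad I_n=\int_{\T^r}\prod_{j=1}^nG(\bga_j)\dr\bal.
\end{equation}

Next we make the system triangular. Let $B_l$ be the matrix formed by the first $r_l$ columns of $C_l$, and put $D=\prod_l|\det B_l|$. The substitution $\bal_l=D(B_l^T)^{-1}(\beta_{1,l},\dots,\beta_{r_l,l})^T$ is given by a non-singular integer matrix, so it preserves Haar measure. In the new variables we have $\gamma_{j,l}=D\beta_{j,l}$ for $j\le r_l$, and the coefficient matrices still have all their maximal minors non-zero. Write $\bbe_i=(\beta_{i,l})_{l\in\bk_i}$. For $i\le M$, the coordinates of $\bga_i$ with $l\in\bk_i$ form the vector $D\bbe_i$, and its other coordinates depend only on $\bbe_1,\dots,\bbe_{i-1}$.

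Since $G\le F^{w_i}$ and $w_i\ge K_i$, we deduce from \eqref{mv1} that
\begin{equation}\label{outer1}
 \int G(\bga_i)\dr\bbe_i\ll Y^{w_i}P^{\ep-K_i}=P^\ep Z^{-K_i}Y^{w_i-K_i}.
\end{equation}
If $w_i>K_i$, then $\bk_i$ contains a degree exceeding $2$, so that $i\le R=\max_{l\ge3}r_l$. For these $i$, the inequality $G\le F^2$ and \eqref{mv2} give the alternative bound
\[
 \int G(\bga_i)\dr\bbe_i\ll Y^2P^{\ep-2}=P^\ep Z^{-K_i}Z^{K_i-2}.
\]
Integrating over $\bbe_m,\dots,\bbe_1$ in turn, we find that whenever $R\le m\le M$, one has
\begin{equation}\label{outer}
 \int\prod_{j=1}^mG(\bga_j)\dr\bbe_1\cdots\mathrm d\bbe_m\ll P^\ep Z^{-K_1-\dots-K_m}\min\{Y^\Delta,Z^\Lambda\}.
\end{equation}

Put $t=\min\{\Lambda,\lfloor N/\varpi\rfloor\}$, with $t=0$ when $\Delta=0$, and take $n=M+t$. This is permissible, because $s\ge K\ge M+N$. We claim that
\begin{equation}\label{claim}
 I_n\ll P^\ep Z^{-K}Y^E.
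\end{equation}
As $Z^{-K}=P^{-K}Y^K$, the theorem follows from this and \eqref{dyadic}. When $t=0$ we have $E=\Delta$, and the claim is the case $m=M$ of \eqref{outer}.

Suppose then that $t\ge1$, and put $m=M-\varpi t$. The layers $\bk_{m+1},\dots,\bk_M$ all equal $\{2\}$, and in particular $m\ge R$. Fix $\bbe_1,\dots,\bbe_m$. For each of the $(\varpi+1)t$ indices $j$ with $m<j\le n$ we may write $G(\bga_j)=G_j(L_j)$. Here $L_j$ is an integral linear form in $\beta_{m+1,2},\dots,\beta_{M,2}$, and $G_j$ is the function on $\T$ obtained from $G$ by translating the quadratic coordinate and fixing the others. Any $\varpi t$ of the forms $L_j$ are linearly independent, as one sees by adjoining the first $m$ columns of the quadratic coefficient matrix to the corresponding $\varpi t$ columns. An integral relation $\sum_jh_jL_j=0$ is therefore determined by any $t$ of its coefficients. Applying Lemma~\ref{young} with $\varpi+1$ sets of $t$ indices each, we obtain
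\begin{equation}\label{inner}
 \int\prod_{j=m+1}^nG(\bga_j)\dr\bbe_{m+1}\cdots\mathrm d\bbe_M\le\Bigl(\max_j\sum_{h\in\Z}|\widehat G_j(h)|^{\varpi+1}\Bigr)^t.
\end{equation}

For suitable complex numbers $a_x$ with $|a_x|=\omega(x)$, the function $G_j$ is majorised by
\[
 H(\xi)=Y\Bigl|\sum_{x\le P}a_xe(\xi x^2)\Bigr|^2+\frac YP.
\]
By the divisor bound, we have $\widehat H(0)\ll P^\ep Z^{-1}$ and
\[
 \widehat H(h)\ll YP^{\ep-2}=P^\ep Y^{-1}Z^{-2}\qquad(h\ne0).
\]
Since $G_j\ge1$ on its support, \eqref{mv2} also gives $\|G_j\|_1\le\|G_j\|_2^2\ll P^\ep Z^{-2}$. Lemma~\ref{energy} therefore shows that
\[
 \sum_{h\in\Z}|\widehat G_j(h)|^{\varpi+1}\ll P^\ep Z^{-2\varpi}\bigl(Z^{-1}+Y^{1-\varpi}\bigr).
\]
Now $\varpi-1\ge\Delta/\Lambda$, so the integral in \eqref{inner} is
\[
 \ll P^\ep Z^{-2\varpi t}\min\{Y^\Delta,Z^\Lambda\}^{-t/\Lambda},
\]
uniformly in $\bbe_1,\dots,\bbe_m$. Combining this with \eqref{outer}, we conclude that
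\[
 I_n\ll P^\ep Z^{-K}\min\{Y^\Delta,Z^\Lambda\}^{1-t/\Lambda}.
\]
As $t\le\Lambda$ and $E=\Delta(1-t/\Lambda)$, this proves \eqref{claim}.
\end{proof}

\section{The minor arcs}

We now specify the weight. In case (B) put $L=1$, and in case (A) fix an integer $L>\max\{1,1/\eta\}$. Write $U=P^{1/L}$. Let $y$ be the product of $L-1$ primes chosen independently and uniformly from $(U/2,U]$, and given $y$, let $z$ be chosen uniformly from $[1,P/y]\cap\Z$. We take $\omega(x)$ to be the probability that $yz=x$. Thus $\omega$ is constant in case (B). In case (A) it is supported on $\cA(P,P^\eta)$, since $U\le P/y\le2^LU$, and \eqref{omega} follows from Chebyshev's estimate and the divisor bound. Smooth numbers with an unrestricted cofactor of this kind are used in \cite[\S2]{Dav}.

For $X\ge1$, let $\fM(X)\subseteq\T^r$ be the union of the boxes
\[
 |\alpha_i-a_i/q|\le XP^{-d_i}\qquad(1\le i\le r),
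\]
with $1\le a_i\le q\le X$ and $(q,a_1,\dots,a_r)=1$. Let $\fm(X)$ be its complement.

\begin{lemma}\label{weyl}
For each $\delta>0$ there is a number $\tau>0$ with the following property. If $P$ is large and $|f(\bga)|\ge P^{-\tau}$, then there is a natural number $q\le P^\delta$ with $\|q\gamma_l\|\le P^{\delta-l}$ for all $l\in\bk_1$.
\end{lemma}

\begin{proof}
When $L=1$ this is a weak form of Baker's theorem \cite[Theorem 5.1]{Bak}. Suppose that $L\ge2$, and write $Q=P/U$. Let $\kappa>0$ be small in terms of $\delta$, $k$ and $L$, and let $\tau$ be small in terms of $\kappa$. With probability at least $\frac12P^{-\tau}$ in $y$, the average over $z$ in the definition of $f(\bga)$ has modulus at least $\frac12P^{-\tau}$. Each value of $y$ has probability $O(P^\ep/Q)$. The case $L=1$ and the pigeonhole principle therefore supply a number $q\le P^\kappa$ such that at least $QP^{-2\kappa}$ integers $y\le Q$ satisfy
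\[
 \|q\gamma_ly^l\|\le P^\kappa U^{-l}\qquad(l\in\bk_1).
\]

Fix $l$, and put $W=P^{2^{k+3}\kappa}$. We may suppose that $W\le U\le Q$. By Cauchy's inequality and Hua's lemma \cite[Lemma 2.5]{Vau}, the sums of $2^{l-1}$ of these numbers $y^l$ take at least $Q^lW^{-1/2}$ distinct values $h$. Each satisfies $h\le2^lQ^l$ and $\|hq\gamma_l\|\le\xi$, where $\xi=2^lP^\kappa U^{-l}$. By Dirichlet's theorem there are coprime integers $a$ and $b_l$ with $1\le b_l\le P^l/W$ and $|b_lq\gamma_l-a|\le WP^{-l}$. Among any $b_l$ consecutive integers $h$, only $O(b_l\xi+1)$ satisfy $\|hq\gamma_l\|\le\xi$. Hence
\[
 Q^lW^{-1/2}\ll(Q^l/b_l+1)(b_l\xi+1)\ll Q^l(b_l^{-1}+P^\kappa W^{-1}),
\]
and so $b_l\le W$. The integer $q\prod_lb_l$ has the required property.
\end{proof}

\begin{lemma}\label{minor}
Suppose that \eqref{mvbound} holds for some $\theta\in(0,1)$. Then for each $\delta>0$ there is a number $\nu>0$ such that
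\[
 \int_{\fm(P^\delta)}\prod_{j=1}^s|f(\bga_j)|\dr\bal\ll P^{-K-\nu}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{weyl} with $\delta/(2M)$ in place of $\delta$. Suppose that $|f(\bga_j)|\ge P^{-\tau}$ for $1\le j\le M$, and let $q_1,\dots,q_M$ be the resulting integers. With $D$ as in Section 2, each coordinate of $D\bal_l$ is an integral linear combination of $\gamma_{1,l},\dots,\gamma_{r_l,l}$. Thus $q=Dq_1\cdots q_M$ satisfies $q\ll P^{\delta/2}$ and $\|q\alpha_i\|\ll P^{\delta/2-d_i}$ for all $i$, whence $\bal\in\fM(P^\delta)$. On $\fm(P^\delta)$ we therefore have $\prod_j|f(\bga_j)|\le P^{-\tau}$, and by \eqref{mvbound} the integral is $O(P^{\ep-K-\tau(1-\theta)})$.
\end{proof}

\section{The major arcs}

We continue to assume that \eqref{mvbound} holds for some $\theta\in(0,1)$. The convergence of the singular series and singular integral will be deduced from Lemma~\ref{minor}, so that no further condition on $s$ arises. Define
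\[
 S(q,\ba)=\prod_{j=1}^s\frac1q\sum_{x=1}^qe\Bigl(\frac1q\sum_{i=1}^ra_ic_{ij}x^{d_i}\Bigr),\qquad
 V(\bbe)=\prod_{j=1}^s\int_0^1e\Bigl(\sum_{i=1}^r\beta_ic_{ij}\zeta^{d_i}\Bigr)\dr\zeta,
\]
and
\[
 \fS(X)=\sum_{q\le X}\sum_{\substack{\ba\bmod q\\(q,\ba)=1}}S(q,\ba),\qquad
 \fJ(X)=\int_{[-X,X]^r}V(\bbe)\dr\bbe.
\]
Let $\fS^*(X)$ and $\fJ^*(X)$ be defined in the same way with $|S|$ and $|V|$.

Put $X=U^{1/(2r+4)}$. The boxes comprising $\fM(2X)$ are disjoint, and their total measure is $O(X^{2r+1}P^{-K})$. Suppose that $\alpha_i=a_i/q+\beta_iP^{-d_i}$, with $q\le2X$ and $|\beta_i|\le2X$. For each fixed $y$, we split the sum over $z$ into residue classes modulo $q$ and compare with an integral. Since $y$ is coprime to $q$ and $P/y\ge U$, this gives
\[
 \prod_{j=1}^sf(\bga_j)=S(q,\ba)V(\bbe)+O(X^2/U).
\]
Consequently, for $X'\in\{X,2X\}$ one has
\begin{align}
 P^K\int_{\fM(X')}\prod_{j=1}^sf(\bga_j)\dr\bal&=\fS(X')\fJ(X')+O(X^{-1}),\label{major1}\\
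 P^K\int_{\fM(X')}\prod_{j=1}^s|f(\bga_j)|\dr\bal&=\fS^*(X')\fJ^*(X')+O(X^{-1}).\label{major2}
\end{align}

As $\fM(2X)\setminus\fM(X)\subseteq\fm(X)$, it follows from \eqref{major2} and Lemma~\ref{minor} that
\[
 \fS^*(2X)\fJ^*(2X)-\fS^*(X)\fJ^*(X)\ll X^{-\nu}
\]
for some $\nu>0$. The left hand side depends only on $X$, and every large $X$ arises from some $P$. The functions $\fS^*$ and $\fJ^*$ are positive and non-decreasing, so on summing dyadically we see that both are bounded. Thus the singular series $\fS=\lim\fS(X)$ and the singular integral $\fJ=\lim\fJ(X)$ converge absolutely, and $\fS\fJ-\fS(X)\fJ(X)\ll X^{-\nu}$. By orthogonality, \eqref{major1} and Lemma~\ref{minor}, there is therefore a number $\nu'>0$ for which
\begin{equation}\label{asymp}
 \sum_{\mathbf x\text{ solves }\eqref{sys}}\omega(x_1)\cdots\omega(x_s)=\bigl(\fS\fJ+O(P^{-\nu'})\bigr)P^{-K}.
\end{equation}

Given absolute convergence, the positivity of $\fS\fJ$ is standard; compare \cite{Sch}. One has an absolutely convergent product $\fS=\prod_p\chi_p$, in which $\chi_p$ is the limit as $h\to\infty$ of $p^{h(r-s)}$ times the number of solutions of \eqref{sys} modulo $p^h$. By Hensel's lemma, $\chi_p>0$ if there is a non-singular $p$-adic solution. Further, on writing $\psi_T(\xi)=T\max\{0,1-T|\xi|\}$, Fourier inversion and dominated convergence give
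\[
 \fJ=\lim_{T\to\infty}\int_{[0,1]^s}\prod_{i=1}^r\psi_T\Bigl(\sum_{j=1}^sc_{ij}\zeta_j^{d_i}\Bigr)\dr\boldsymbol\zeta.
\]
A non-singular positive real solution may be scaled into $(0,1)^s$, and the implicit function theorem then shows that this limit is positive.

When $s>2K+2E$, Theorem~\ref{mvt} supplies \eqref{mvbound} with $\theta=(2K+2E)/s<1$. In case (A), the formula \eqref{asymp} shows that \eqref{sys} has a solution in positive integers. In case (B) we have $\omega(x)=1/\lfloor P\rfloor$, and \eqref{asymp} is the required asymptotic formula with $C=\fS\fJ$. This completes the proof of Theorem~\ref{mainthm}.

\section{Proof of Theorem~\ref{barrier}}

We work in case (B). It suffices to prove \eqref{mvbound} whenever $0<\theta\le2$ and $\theta s\ge2K$. Indeed, Sections 3 and 4 then give $\tG^*(\bd)\le2K+1$, and the case $\theta=2$ gives the bound for \eqref{paired} when $s\ge K$. When $M\le s<K$, we adjoin $K-s$ columns in such a way that the system remains highly non-singular. Each solution of \eqref{paired} extends to at least $\lfloor P\rfloor^{K-s}$ solutions of the larger system, so there are $O(P^{s+\ep})$ of them.

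If $R=0$ then $E=0$, and Theorem~\ref{mvt} applies. Suppose that $R\ge1$, and put $w=\frac12k(k+1)$ and $t=(w-2)R$. By \eqref{vmvt} we may take $w_i=w$ for $i\le R$. Then
\begin{equation}\label{sizes}
 \Delta\le t,\qquad\Lambda\le t,\qquad\Delta+3\Lambda\le\sum_{i=1}^R(w+2K_i-6)\le3t.
\end{equation}
Either hypothesis of the theorem implies that $r_2\ge R+3t$. If also $r_2\ge r_1+3t$, as is the case under the second hypothesis, then $N\ge3t$. Hence $E=0$, and Theorem~\ref{mvt} applies again. We may therefore suppose that
\[
 r_2\ge R+15t\qquad\text{and}\qquad r_1>r_2-3t.
\]
In this situation we take the saving from the linear and quadratic coordinates together. We retain the notation $Y$, $Z$, $F$ and $G$ of Section 2, and write $\Theta=Z^{-1}+Y^{-2}$.

\begin{lemma}\label{twodim}
Let $G_0$ be a function on $\T^2$ obtained from $G$ by translating $\gamma_1$ and $\gamma_2$ and fixing the other coordinates. Then
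\begin{align*}
 \sum_{h_1,h_2}|\widehat G_0(h_1,h_2)|^4&\ll P^\ep Z^{-9}\Theta,\\
 \sup_{h_1}\sum_{h_2}|\widehat G_0(h_1,h_2)|^4&\ll P^\ep Z^{-10}\Theta,\\
 \sup_{h_2}\sum_{h_1}|\widehat G_0(h_1,h_2)|^4&\ll P^\ep Z^{-11}.
\end{align*}
\end{lemma}

\begin{proof}
Since $G\le G^2\le F^3$ and $v_0(1,2)=3$, we have $\|G_0\|_1\le\|G_0\|_2^2\ll P^\ep Z^{-3}$. As a majorant we take $H=Y^2(|f|^4+P^{-2})$, with the coordinates translated and fixed as in $G_0$. To estimate its Fourier coefficients, observe that the equations
\[
 x_1+x_2-x_3-x_4=h_1,\qquad x_1^2+x_2^2-x_3^2-x_4^2=h_2
\]
imply that
\[
 2(x_1-x_3)(x_2-x_3)=2h_1x_4+h_1^2-h_2.
\]
For a given $x_4$ there are $O(P^\ep)$ solutions if the right hand side is non-zero, and $O(P)$ otherwise. When $\bh\ne\mathbf 0$, the latter case occurs for at most one $x_4$. Hence
\begin{equation}\label{Hcoeff}
 \widehat H(\mathbf 0)\ll P^\ep Z^{-2},\qquad \widehat H(\bh)\ll Y^2P^{\ep-3}=P^\ep Y^{-1}Z^{-3}\quad(\bh\ne\mathbf 0).
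\end{equation}
The first estimate now follows from Lemma~\ref{energy} with $\varpi=3$.

For fixed $h_1$, the numbers $\widehat G_0(h_1,h_2)$ are the Fourier coefficients of a function $\phi$ on $\T$ with $|\phi|\le G'$, where $G'=\int G_0\dr\gamma_1$. Thus
\[
 \sum_{h_2}|\widehat G_0(h_1,h_2)|^4=\|\phi*\phi\|_2^2\le\|G'*G'\|_2^2=\sum_h|\widehat{G'}(h)|^4.
\]
Parseval's identity gives $G'\ll P^\ep Z^{-1}$, and so $\|G'\|_1\ll P^\ep Z^{-3}$ and $\|G'\|_2^2\ll P^\ep Z^{-4}$. Moreover, $G'$ has the majorant $\int H\dr\gamma_1$, whose coefficients also satisfy \eqref{Hcoeff}. Lemma~\ref{energy} bounds the last sum by $O(P^\ep(Z^{-11}+Y^{-2}Z^{-10}))$, and this is the second estimate.

Finally, put $G''=\int G_0\dr\gamma_2$. By \eqref{mv2} we have $G''\ll P^\ep Z^{-2}$. As before, the third sum is at most
\[
 \|G''*G''\|_2^2\le\|G''\|_1^2\|G''\|_2^2\ll P^\ep Z^{-6}Z^{-5}.\qedhere
\]
\end{proof}

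We return to the proof of the theorem. Put
\[
 n_0=r_2+t,\qquad t_1=\max\{0,n_0-r_1\},\qquad t_2=t,\qquad g=\max\{t_1,t_2\},\qquad m=n_0-4g.
\]
Then $g\le4t$, and therefore $R\le m<\min\{r_1,r_2\}$. We apply \eqref{dyadic} with $n=\max\{n_0,r_1\}$, noting that $M\le n\le K\le s$, and make the triangular substitution of Section 2. If $r_1>n_0$, the layers with $n_0<i\le r_1$ all equal $\{1\}$. We integrate over these first, in decreasing order of $i$. By \eqref{outer1}, each contributes a factor $O(P^\ep Z^{-1})$.

Now fix $\bbe_1,\dots,\bbe_m$. Let $J$ be the integral of the product of the $4g$ factors $G(\bga_j)$ with $m<j\le n_0$, taken over the remaining variables
\[
 \beta_{i,l}\qquad(m<i\le n_0-t_l,\ l=1,2).
\]
We apply Lemma~\ref{young} with $d=2$ and four sets of $g$ indices. The lattice $\cL$ is the product of a lattice of linear frequencies $(h_{j,1})_j$ and a lattice of quadratic frequencies $(h_{j,2})_j$. As in the derivation of \eqref{inner}, the tuple $(h_{j,l})_j$ is determined by any $t_l$ of its entries.

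Consider one of the four sums in Lemma~\ref{young}, and suppose first that $t_1\le t_2=g$. We parametrise $\cL$ by both frequencies at $t_1$ of the $g$ indices, and by the quadratic frequency at the other $t_2-t_1$. Summing over the latter first, we deduce from Lemma~\ref{twodim} that the sum is
\[
 \ll P^\ep(Z^{-9}\Theta)^{t_1}(Z^{-10}\Theta)^{t_2-t_1}.
\]
If instead $t_2\le t_1=g$, the same argument with the degrees interchanged gives the bound $P^\ep(Z^{-9}\Theta)^{t_2}(Z^{-11})^{t_1-t_2}$. In either case,
\[
 J\ll P^\ep Z^{-(4g-t_1)-2(4g-t_2)}\Theta^t.
\]
Here $4g-t_l$ is the number of variables of degree $l$ in the integral $J$. On integrating over $\bbe_1,\dots,\bbe_m$ by means of \eqref{outer} and recalling \eqref{sizes}, we therefore obtain
\[
 I_n\ll P^\ep Z^{-K}\min\{Y^\Delta,Z^\Lambda\}\min\{Y^2,Z\}^{-t}\ll P^\ep Z^{-K}.
\]
Since $\theta s\ge2K$, the estimate \eqref{mvbound} now follows from \eqref{dyadic}, and the proof of Theorem~\ref{barrier} is complete.

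\end{document}
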